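\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathbb W}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Holonomy, splitting, and a Calabi decomposition]
{Holonomy, splitting, and a Calabi decomposition for K\"ahler--Ricci shrinkers}
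\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without curvature assumptions, we show that the complexified holonomy group of a K\"ahler--Ricci shrinker is the smallest reductive structure group of its holomorphic tangent bundle. We deduce a splitting theorem, cancellation for the underlying complex manifolds, and a Calabi decomposition of the whole biholomorphism group, which turns out to have the homotopy type of a compact group of isometries.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A K\"ahler--Ricci shrinker $(X^n,\omega,J,f)$ will always be connected, complete and gradient. It may be compact unless we say otherwise. Following \cite{EZ}, we fix the scale and the additive constant in $f$ by
\[
 \Ric(\omega)+\ddb f=\omega,\qquad \Delta f+f-|\partial f|^2=0,\qquad \rho^2:=f+n,
\]
where $\Delta=\tr_\omega\ddb$. We put
\[
 \xi=J\nabla f,\qquad Z=\tfrac12\nabla f,\qquad \gamma_\sigma=\exp(\sigma Z),\qquad \Delta_f=\Delta-Z .
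\]
The \emph{core} $E\subset X$ is the set of points whose orbit under $\gamma_\sigma$, $\sigma\ge0$, is bounded. It is compact, and it is the central fibre of the polarized Fano fibration $\pi\colon X\to Y$ of \cite{SZ}. A holomorphic tensor of type $(p,q)$ is a holomorphic section $s$ of $T_X^{\otimes p}\otimes\Omega_X^{\otimes q}$. It is \emph{homogeneous of weight $\lambda$} if $\cL_\xi s=\ii\lambda s$.

\subsection{Main results}

For an algebraic subgroup $G\subset\GL(n,\C)$, a holomorphic $G$-structure is a holomorphic reduction of the frame bundle to $G$. We ask for no integrability, no invariance under $\xi$, and no growth condition.

\begin{theorem}[Holonomy]\label{thm:hol}
Let $(X^n,\omega,f)$ be a K\"ahler--Ricci shrinker and let $G\subset\GL(n,\C)$ be reductive, possibly disconnected. The following are equivalent.
\begin{enumerate}
\item Some neighbourhood of the core carries a holomorphic $G$-structure.
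\item $X$ carries a holomorphic $G$-structure.
\item The holonomy group of $\omega$ is conjugate in $\GL(n,\C)$ to a subgroup of $G$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Splitting and cancellation]\label{thm:split}\hfill
\begin{enumerate}
\item Suppose that the tangent bundle of a shrinker $X$ is, near the core, a direct sum of holomorphic subbundles of ranks $n_1,\dots,n_r$. Then $X$ is holomorphically isometric to a product of shrinkers of dimensions $n_1,\dots,n_r$.
\item Let $X_1,X_2$ be smooth polarized Fano fibrations. Then $X_1\times X_2$ carries a shrinker if and only if both factors do. Every shrinker on it is then the pullback of a product shrinker by a biholomorphism.
\item Let $X$ and $M$ carry shrinkers and let $X'$ be a smooth polarized Fano fibration. If $X\times M$ and $X'\times M$ are biholomorphic, then so are $X$ and $X'$.
\end{enumerate}
\end{theorem}

Write $X=\C^k\times X_1$, where $\C^k$ is the Euclidean de Rham factor. Let $\Aut(X)$ be the group of all biholomorphisms, with the compact-open topology. Let $\Aut(X,E)$ and $\Aut(X,\xi)$ be the subgroups preserving $E$ and $\xi$, and let $K\subset\Aut(X,\xi)$ be the compact subgroup of isometries.

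\begin{theorem}[Calabi decomposition]\label{thm:calabi}
Let $X$ be a K\"ahler--Ricci shrinker.
\begin{enumerate}
\item A nonzero homogeneous holomorphic vector field of negative weight has weight $-1$ and is parallel.
\item Suppose that $X$ is noncompact. Every element of $\Aut(X)$ is uniquely of the form $\tau\circ\Psi$, with $\tau$ a translation of $\C^k$ and $\Psi\in\Aut(X,E)$. The limit
\[
 \Psi_\infty=\lim_{\sigma\to\infty}\gamma_\sigma\circ\Psi\circ\gamma_{-\sigma}
\]
exists in $\Aut(X,\xi)$, and $\Aut(X,E)=\Aut(X,\xi)\ltimes N$ with $N=\{\Psi:\Psi_\infty=\mathrm{id}\}$ contractible. The inclusion $K\subset\Aut(X)$ is a homotopy equivalence.
\end{enumerate}
\end{theorem}

The common source of these results is the following statement.

\begin{theorem}[Bochner principle]\label{thm:bochner}
Let $X$ be a K\"ahler--Ricci shrinker.
\begin{enumerate}
\item A nonzero homogeneous holomorphic tensor of type $(p,q)$ has weight $\lambda\ge q-p$. Equality holds if and only if the tensor is parallel.
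\item Let $s$ be any holomorphic tensor of type $(p,q)$ defined near the core. As $\sigma\to\infty$, the tensors
\[
 s^{(\sigma)}:=e^{(q-p)\sigma/2}\,\gamma_{-\sigma}^*s
\]
converge locally uniformly on $X$ to a parallel tensor, possibly zero.
\end{enumerate}
\end{theorem}

Esparza and Zhang \cite{EZ} proved that a shrinker is unique up to biholomorphism and is K-polystable. The main question they leave is the converse, namely the existence of a shrinker on every K-polystable polarized Fano fibration, conjectured in \cite{SZ}. This paper falls short of that conjecture. Its results are more modest and concern manifolds on which a shrinker is given. They describe how the complex structure determines its holonomy, its de Rham factors and its symmetries.

On compact K\"ahler--Einstein manifolds, the study of holomorphic tensors and $G$-structures by Bochner's method goes back to Kobayashi \cite{Ko} and Kobayashi--Ochiai \cite{KO}. Algebraic descriptions of holonomy appear in \cite{BK,GGK}. For projective manifolds, irreducible reductive structures on uniruled manifolds were classified by Hwang--Mok \cite{HM}, and split tangent bundles on rationally connected manifolds are treated in \cite{Ho,OA}. For compact shrinkers, Theorem~\ref{thm:calabi}(1) is contained in the work of Tian--Zhu \cite{TZ}, and the identity of Lemma~\ref{lem:bochner} reflects the weighted Hermite--Einstein equation of Hallam--Lahdili \cite{HL}.

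For noncompact shrinkers, homogeneous functions were studied in \cite{LZ,Zh}. Vector fields of weight zero were studied in \cite{EZ,CD}, where Matsushima's theorem is proved for the centralizer of $\xi$. Theorem~\ref{thm:calabi} adds the remaining weights and the rest of the biholomorphism group, which is infinite dimensional in general. The last theorem of \cite{EZ} says that the factors in Theorem~\ref{thm:split}(2) are K-polystable; we show that they carry shrinkers. Xu--Zhang \cite{XZ} obtained a splitting theorem under the hypothesis $\Ric\ge0$, which we do not make.

Our approach starts from the observation that the Ricci term in Bochner's formula is cancelled by the drift. To use this on a noncompact manifold one needs weighted integrability, and covariant tensors involve the inverse of the metric. We bound the metric from above in $L^1$ along the soliton flow, by an integration by parts taken from \cite[Proof of the weighted $L^2$ bound in Section~2]{CD}. Together with the evolution of the volume form, this makes a \emph{small power} of any homogeneous tensor integrable. That suffices, because the logarithm of the norm satisfies a differential inequality. A reductive structure is then encoded by a tensor with closed orbit, so it survives in the limit of Theorem~\ref{thm:bochner}(2).

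\subsection{Organization}
Section~\ref{sec:int} establishes the integrability statement and Section~\ref{sec:bochner} the Bochner principle. Theorems~\ref{thm:hol} and~\ref{thm:split} are proved in Section~\ref{sec:hol}. Section~\ref{sec:calabi} contains the proof of Theorem~\ref{thm:calabi}.

\section{Weighted integrability of holomorphic tensors}\label{sec:int}

\subsection{The soliton flow}
Let $R=\tr_\omega\Ric(\omega)$ and $d\mu=e^{-f}\omega^n$. We use the following known facts.
\begin{itemize}
\item $R\ge0$ \cite{Ch}, the function $f$ is proper and $\mu(X)<\infty$ \cite{CZ}, and $\nabla f$ is complete \cite{ZZ}.
\item The critical set of $f$ is compact; see \cite[Proposition~3.5]{SZ} or \cite[Theorem~1.4]{EZ}.
\item $X$ is simply connected \cite[Proposition~3.10]{SZ}.
\end{itemize}
The soliton equation gives
\begin{equation}\label{eq:ident}
 Z\rho^2=|\partial f|^2=\rho^2-R,\qquad \Delta f=n-R,\qquad \cL_Z\omega=\ddb f .
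\end{equation}
Fix a cutoff $\chi\colon[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\chi_L=\chi(\rho^2/L)$. By \eqref{eq:ident}, $\chi_L$ has compact support and $|\partial\chi_L|^2\le C/L$.

Let $r$ exceed all critical values of $\rho^2$ and put $B=\{\rho^2\le r\}$. There are no critical points outside $B$. Hence each orbit that leaves $B$ tends to infinity, and $\gamma_{-\sigma}$ carries any compact set into $B$ for large $\sigma$. Consequently
\begin{equation}\label{eq:core}
 E=\bigcap_{\sigma\ge0}\gamma_{-\sigma}(B),
\end{equation}
a decreasing intersection of compact sets. So $\gamma_{-\sigma}$ carries any compact set into any neighbourhood of $E$ for large $\sigma$.

\begin{lemma}\label{lem:flow}
For $\sigma\ge0$ put $P_\sigma=\int_0^\sigma\rho^2\circ\gamma_\tau\,d\tau$. Then $\sigma\rho^2\le P_\sigma\le e^\sigma\rho^2$, and
\[
 \gamma_\sigma^*\omega=\omega+\ddb P_\sigma,\qquad
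 \gamma_\sigma^*\omega^n\ge e^{-P_\sigma}\omega^n,\qquad
 \gamma_\sigma^*d\mu=e^{n\sigma-P_\sigma}d\mu .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ident} we have $0\le Z\rho^2\le\rho^2$ and $R\le\rho^2$. We also have $\cL_Z\omega=\ddb\rho^2$, $\cL_Z\omega^n=(n-R)\omega^n$ and $\cL_Zd\mu=(n-\rho^2)d\mu$. Integrate these relations along the flow.
\end{proof}

\subsection{Small powers of homogeneous tensors}
For a holomorphic tensor $s$ we have $\cL_\xi s=2\ii\cL_Zs$. So if $s$ has weight $\lambda$, then
\begin{equation}\label{eq:weight}
 \gamma_\sigma^*s=e^{\lambda\sigma/2}s .
\end{equation}

\begin{proposition}\label{prop:int}
Let $s$ be a homogeneous holomorphic tensor of type $(p,q)$. If $0<\varepsilon\le1$ and $\varepsilon(p+2nq)\le1$, then
\[
 \int_X|s|^{2\varepsilon}\,d\mu<\infty .
\]
In particular, every homogeneous holomorphic vector field lies in $L^2(d\mu)$.
\end{proposition}

\begin{proof}
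We may assume that $X$ is noncompact. Let $\lambda$ be the weight, and choose $r>2(n+|\lambda|+1)$ above all critical values of $\rho^2$. The compact set $A=\bigcup_{0\le\tau\le1}\gamma_\tau(\{\rho^2=r\})$ satisfies
\[
 \{\rho^2\ge r\}=\bigcup_{j\ge0}\gamma_j(A).
\]
Put $a_j=1+\tr_\omega\gamma_j^*\omega$. Choose $\zeta\in C_c^\infty(X)$ with $\zeta\ge0$ and $\zeta=1$ on $A$. By Lemma~\ref{lem:flow},
\begin{equation}\label{eq:L1}
 \int_Aa_j\,\omega^n\le\int_X\zeta\,(1+n+\Delta P_j)\,\omega^n
 =(1+n)\int_X\zeta\,\omega^n+\int_XP_j\,\Delta\zeta\,\omega^n\le Ce^j .
\end{equation}

The eigenvalues of $\gamma_j^*\omega$ with respect to $\omega$ are at most $a_j$, and their product is at least $e^{-P_j}$. Hence each of them is at least $e^{-P_j}a_j^{1-n}$. Using \eqref{eq:weight}, we obtain on $A$
\[
 |s|_\omega^2\circ\gamma_j=e^{\lambda j}|s|^2_{\gamma_j^*\omega}
 \le Ce^{\lambda j}\,a_j^{\,p+(n-1)q}\,e^{qP_j}.
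\]
The assumptions on $\varepsilon$ give $\varepsilon(p+(n-1)q)\le1$ and $\varepsilon q\le\frac12$. Moreover $P_j\ge rj$ on $A$. Lemma~\ref{lem:flow} and \eqref{eq:L1} now yield
\[
 \int_{\gamma_j(A)}|s|^{2\varepsilon}d\mu
 \le Ce^{(|\lambda|+n)j}\int_Aa_j\,e^{-P_j/2}\,d\mu
 \le Ce^{(|\lambda|+n+1-r/2)j}.
\]
By the choice of $r$, this is summable in $j$.
\end{proof}

\section{The Bochner principle}\label{sec:bochner}

\subsection{Homogeneous tensors}
For a holomorphic tensor $s$, write $|\nabla s|^2=g^{i\bar j}\langle\nabla_is,\nabla_js\rangle$.

\begin{lemma}\label{lem:bochner}
Let $s$ have type $(p,q)$ and weight $\lambda$, and put $\kappa=\lambda+p-q$. Then
\begin{equation}\label{eq:bochner}
 \Delta_f|s|^2=|\nabla s|^2-\kappa|s|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the Ricci endomorphism of $T_X$, extended to tensors as a derivation. It is the mean curvature of the Hermitian bundle $T_X^{\otimes p}\otimes\Omega_X^{\otimes q}$, so
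\[
 \Delta|s|^2=|\nabla s|^2-\langle\mathcal Ks,s\rangle .
\]
By the soliton equation, $\nabla Z=\frac12(\mathrm{Id}-\mathcal K)$ on $T_X$. The identity of $T_X$ acts on tensors of type $(p,q)$ as multiplication by $p-q$. Therefore
\[
 \nabla_Zs=\cL_Zs+\tfrac12\bigl((p-q)s-\mathcal Ks\bigr)=\tfrac12(\kappa s-\mathcal Ks).
\]
Thus $Z|s|^2=\kappa|s|^2-\langle\mathcal Ks,s\rangle$. Subtracting gives \eqref{eq:bochner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bochner}(1)]
Suppose that $\kappa\le0$. Since $\bigl|\partial|s|^2\bigr|\le|s|\,|\nabla s|$, Lemma~\ref{lem:bochner} gives
\[
 \Delta_f\log(1+|s|^2)\ge\frac{|\nabla s|^2}{1+|s|^2}-\frac{|s|^2|\nabla s|^2}{(1+|s|^2)^2}\ge0 .
\]
Take $\varepsilon$ as in Proposition~\ref{prop:int}. Then $u=(1+|s|^2)^{\varepsilon/2}$ satisfies $\Delta_fu\ge0$ and $u\in L^2(d\mu)$. As in Yau's Liouville theorem \cite{Ya}, we multiply by $\chi_L^2u$ and integrate by parts. This gives
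\[
 \int_X\chi_L^2|\partial u|^2d\mu\le4\int_X|\partial\chi_L|^2u^2d\mu\le\frac CL .
\]
So $|s|$ is constant. Now \eqref{eq:bochner} forces $\nabla s=0$ and $\kappa=0$.

Conversely, if $s$ is parallel and nonzero, then \eqref{eq:bochner} gives $\kappa=0$.
\end{proof}

\subsection{Arbitrary tensors}
The flow of $\xi$ consists of isometries fixing a minimum point of $f$. Its closure is therefore a compact torus $\T$, which preserves $f$ and commutes with $\gamma_\sigma$. Distinct characters $\alpha$ of $\T$ give distinct weights $\lambda_\alpha=\langle\alpha,\xi\rangle$.

\begin{proof}[Proof of Theorem~\ref{thm:bochner}(2)]
By \eqref{eq:core}, $s$ is defined on $U=\gamma_{-\sigma_0}(\{\rho^2<r\})$ for some $\sigma_0$. This open set is $\T$-invariant, and $\gamma_{-\sigma}(U)\subset U$ for $\sigma\ge0$. Expand $s$ in its Fourier series under $\T$:
\begin{equation}\label{eq:fourier}
 s=\sum_\alpha s_\alpha,\qquad \cL_\xi s_\alpha=\ii\lambda_\alpha s_\alpha .
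\end{equation}
The action is smooth, so on compact sets $|s_\alpha|$ decays faster than any power of $|\alpha|$.

On $U$ we have $s_\alpha=e^{\lambda_\alpha\sigma/2}\gamma_{-\sigma}^*s_\alpha$ for all $\sigma\ge0$. This formula extends $s_\alpha$ to a homogeneous holomorphic tensor on $X$. By part (1), $\kappa_\alpha=\lambda_\alpha+p-q$ is nonnegative whenever $s_\alpha\ne0$. Hence
\[
 s^{(\sigma)}=\sum_\alpha e^{-\kappa_\alpha\sigma/2}s_\alpha
\]
converges, locally uniformly on $U$, to the component with $\kappa_\alpha=0$. That component is parallel by part (1).

Finally, $s^{(\sigma+\tau)}=(s^{(\sigma)})^{(\tau)}$, and any compact set is carried into $U$ by some $\gamma_{-\tau}$. So the convergence is locally uniform on $X$.
\end{proof}

We shall also use the case $p=q=0$ in the following form. A homogeneous holomorphic function is constant or has positive weight. In the second case it vanishes on $E$, by \eqref{eq:weight}.

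\section{Holonomy and splitting}\label{sec:hol}

\subsection{Reductive structures}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
Since $G$ is reductive, $\GL(n,\C)/G$ is affine \cite{Ri}. It therefore embeds equivariantly as a \emph{closed} orbit $O=\GL(n,\C)\cdot v$ in a finite dimensional rational representation $W$, where $v$ has stabilizer $G$ \cite[Proposition~1.12]{Bo}. Every rational representation of $\GL(n,\C)$ embeds in a sum of mixed tensor spaces. So we may assume that
\[
 W=\bigoplus_{j=1}^m(\C^n)^{\otimes p_j}\otimes(\C^{n*})^{\otimes q_j}.
\]
A holomorphic $G$-structure is then the same thing as a tuple $s=(s_1,\dots,s_m)$ of holomorphic tensors whose components, in any frame, lie in $O$. We say that such a tuple has values in $O$.

Assume (1), and let $s$ be the corresponding tuple near $E$. Consider the linear isomorphism
\[
 B_\sigma=e^{\sigma/2}\,d\gamma_{-\sigma}\colon T_xX\longrightarrow T_{\gamma_{-\sigma}x}X .
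\]
For every $j$, the tensor $s_j^{(\sigma)}(x)$ is the pullback of $s_j(\gamma_{-\sigma}x)$ by this one map $B_\sigma$. Hence $s^{(\sigma)}=(s_1^{(\sigma)},\dots,s_m^{(\sigma)})$ has values in $O$ wherever it is defined. By Theorem~\ref{thm:bochner}(2) it converges to a parallel tuple $s^\infty$ on $X$. Since $O$ is closed, $s^\infty$ has values in $O$. The holonomy group at $x$ fixes $s^\infty(x)$, whose stabilizer is conjugate to $G$. This proves (3).

Assume (3). Choose a frame at one point in which the holonomy group lies in $G$. Parallel transport of $v$ then defines a parallel tuple with values in $O$. Parallel tensors on a K\"ahler manifold are holomorphic, so (2) holds. Clearly (2) implies (1).
\end{proof}

\begin{corollary}
Let $X$ be a nonflat shrinker which is de Rham irreducible. Suppose that it carries a holomorphic $G$-structure for some reductive $G\ne\GL(n,\C)$. Then $X$ is a compact Hermitian symmetric space of rank at least two. In particular, a noncompact nonflat irreducible shrinker has no such structure.
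\end{corollary}

\begin{proof}
The group $U(n)$ is Zariski dense in $\GL(n,\C)$, so $\Hol(\omega)\ne U(n)$ by Theorem~\ref{thm:hol}. By Berger's classification \cite[Chapter~10]{Be}, $X$ is Ricci-flat or symmetric. In the first case $\nabla^2f=g$, and $X$ is flat, which we have excluded. In the second case $X$ is Einstein with $R>0$, hence compact. Rank one is excluded because $\mathbb{CP}^n$ has holonomy $U(n)$.
\end{proof}

\begin{remark}
Reductivity cannot be dropped from Theorem~\ref{thm:hol}. The shrinker of \cite{FIK} on $\mathcal O_{\mathbb P^1}(-1)$ has a holomorphic line subbundle of its tangent bundle, given by the fibres. It is de Rham irreducible, because it contains a compact curve of self-intersection $-1$.
\end{remark}

\subsection{Products}
Suppose that $F\subset T_X$ is a parallel complex subbundle. Since $X$ is simply connected, de Rham's theorem gives a K\"ahler product $X=L\times L'$, where $L$ is a maximal leaf of $F$. The tensor $\nabla^2f=g-\Ric$ is block diagonal, so $f$ is a sum of functions on the two factors. Thus \emph{$L$ and $L'$ are shrinkers}.

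We recall also that two shrinkers on one complex manifold differ by a biholomorphism. This is \cite[Theorem~1.2]{EZ} in the noncompact case and \cite{TZ,TZ2} in the compact case.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
(1) Apply Theorem~\ref{thm:hol} with $G=\prod_j\GL(n_j,\C)$. The holonomy group preserves a direct sum decomposition with summands of dimensions $n_j$. It is unitary, so by taking successive orthogonal complements it preserves an orthogonal decomposition with the same dimensions. Now use the observation above.

(2) A product of shrinkers is a shrinker. Conversely, let $X_1\times X_2$ carry a shrinker. After pulling it back by a biholomorphism, we may assume that $\xi=\xi_1+\xi_2$, with $\xi_i$ a real holomorphic vector field on $X_i$. This is the first step in the proof of the last theorem of \cite[Section~7]{EZ}, and rests on \cite[Proposition~5.17]{Es}.

The projection onto $T_{X_1}$ along $T_{X_2}$ is then a holomorphic tensor of type $(1,1)$ and weight $0$. By Theorem~\ref{thm:bochner}(1) it is parallel, and so are its image and its kernel. Their maximal leaves are copies of $X_1$ and $X_2$, which therefore carry shrinkers. The last assertion follows from uniqueness.

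(3) By (2), $X'$ carries a shrinker. By uniqueness, the product shrinkers on $X\times M$ and $X'\times M$ are holomorphically isometric. A holomorphic isometry preserves the Euclidean de Rham factor and matches the other irreducible factors holomorphically. Removing the factors of $M$, we find that $X$ and $X'$ have the same de Rham factors.
\end{proof}

\section{The Calabi decomposition}\label{sec:calabi}

\subsection{Vector fields of negative weight}

\begin{proof}[Proof of Theorem~\ref{thm:calabi}(1)]
Let $V\ne0$ have weight $\lambda<0$. We adapt the computation of \cite{TZ}, with cutoffs as in \cite[Section~4]{EZ}. Put
\[
 \theta=Vf-\nabla_iV^i .
\]
Then $\xi\theta=\ii\lambda\theta$. The soliton equation gives $\theta_{\bar j}=g_{i\bar j}V^i$, so $\theta\ne0$ and $V\bar\theta=|V|^2$. Integration by parts gives
\[
 \int_X\chi_L^2|\theta|^2d\mu=\int_XV(\chi_L^2\bar\theta)\,d\mu
 =\int_X\bigl(\chi_L^2|V|^2+2\chi_L\bar\theta\,V\chi_L\bigr)d\mu .
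\]
We have $V\in L^2(d\mu)$ by Proposition~\ref{prop:int}. Absorbing the last term and letting $L\to\infty$ shows that $\theta\in L^2(d\mu)$.

Consider the operator $\Box=\bar\partial^*_\mu\bar\partial$ on functions. Explicitly,
\[
 \Box u=-\Delta u+g^{i\bar j}f_iu_{\bar j}=-\Delta_fu+\tfrac{\ii}{2}\,\xi u .
\]
By the definition of $\theta$ we have $\Box\theta=\theta$, so $-\Delta_f\theta=(1+\lambda/2)\theta$. The operator $\Delta_f$ is real. Hence $u=\bar\theta$ satisfies
\begin{equation}\label{eq:eigen}
 \Box u=(1+\lambda)u .
\end{equation}
Testing \eqref{eq:eigen} against $\chi_L^2\bar u$ shows that $\bar\partial u\in L^2(d\mu)$.

Now apply $\nabla_{\bar k}$ to \eqref{eq:eigen}, commute derivatives, and use $R_{i\bar k}+f_{i\bar k}=g_{i\bar k}$. We obtain
\[
 g^{i\bar j}(\nabla_i-f_i)\nabla_{\bar j}u_{\bar k}=-\lambda u_{\bar k}.
\]
Pairing with $\chi_L^2\bar\partial u$ and integrating by parts gives
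\[
 \int_X\chi_L^2\bigl(|\bar\nabla\bar\nabla u|^2+|\lambda|\,|\bar\partial u|^2\bigr)d\mu
 \le2\int_X\chi_L|\partial\chi_L|\,|\bar\nabla\bar\nabla u|\,|\bar\partial u|\,d\mu .
\]
Therefore
\[
 |\lambda|\int_X\chi_L^2|\bar\partial u|^2d\mu\le\frac CL\int_X|\bar\partial u|^2d\mu .
\]
It follows that $\bar\partial u=0$, and then $\lambda=-1$ by \eqref{eq:eigen}. This is the equality case of Theorem~\ref{thm:bochner}(1) for type $(1,0)$, so $V$ is parallel.
\end{proof}

\subsection{The anticanonical ring}
From now on $X$ is noncompact. Let $S_{m,a}$ be the space of holomorphic sections of $-mK_X$ of weight $a$, and put $S=\bigoplus_{m\ge0,\,a}S_{m,a}$. We need the following facts.

\begin{enumerate}
\item[(a)] Each $S_{m,a}$ is finite dimensional. For fixed $m$, only finitely many weights lie below any given bound. The algebra $S$ is finitely generated, and $X=\Proj S$ for the grading by $m$. Its part with $m=0$ is the coordinate ring of $Y$, the map $\pi$ is the Remmert reduction, and $E$ is the fibre over the vertex. See \cite[Section~3]{SZ}. Homogeneous holomorphic sections are algebraic by the relative GAGA argument in the last lemma of \cite[Section~5]{EZ}.

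\item[(b)] Let $\widehat\T\supset\T$ be a compact torus of automorphisms. Call $\eta\in\operatorname{Lie}\widehat\T$ a Reeb field if it has positive weight on every nonconstant homogeneous function. For such $\eta$, let $d_{m,b}(\eta)$ be the multiplicity of the eigenvalue $b$ of $-\ii\cL_\eta$ on $\bigoplus_aS_{m,a}$. The weighted volume
\[
 \W(\eta)=\lim_{m\to\infty}m^{-n}\sum_bd_{m,b}(\eta)\,e^{-b/m}
\]
is strictly convex on the Reeb cone \cite[Lemma~5.7]{SZ}, and $\xi$ is a critical point \cite[Section~4.3]{EZ}. Hence $\xi$ is the only Reeb field $\eta$ in $\operatorname{Lie}\widehat\T$ with $\W(\eta)=\W(\xi)$.
\end{enumerate}

\begin{lemma}\label{lem:translate}
Every biholomorphism of $X=\C^k\times X_1$ maps $E$ to a translate of $E$ along $\C^k$.
\end{lemma}

\begin{proof}
Let $E_1$ be the core of $X_1$, so that $E=\{0\}\times E_1$. Let $h_1,\dots,h_N$ be nonconstant homogeneous generators of the coordinate ring of the base $Y_1$ of $X_1$. There are none if $X_1$ is compact. Their common zero set in $X$ is $D=\C^k\times E_1$.

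Let $V$ be any holomorphic vector field on $X$. For fixed $z\in\C^k$, its component along $X_1$ is a holomorphic vector field on $X_1$. Since $X_1$ has no parallel vector field, Theorem~\ref{thm:calabi}(1) shows that all homogeneous components of this field have nonnegative weight. So $Vh_i$ vanishes on $\{z\}\times E_1$ for every $z$. The function $Vh_i$ descends to $\C^k\times Y_1$, and is therefore locally a holomorphic combination of the $h_j$. By Gronwall's inequality, the flow of any real holomorphic vector field preserves $D$.

Apply this to $\Psi_*Z$, for $\Psi\in\Aut(X)$. The backward orbit $\Psi\gamma_{-\sigma}\Psi^{-1}(x)$ of a point $x\in D$ stays in the closed set $D$ and accumulates on $\Psi(E)$. So $\Psi(E)$ meets $D$. As $\Psi(E)$ is a fibre of $\pi$, it equals $\{z_0\}\times E_1$ for some $z_0$.
\end{proof}

The next proposition says that automorphisms preserving the core preserve the filtration by weights. It is an analytic counterpart of the uniqueness of the minimizing valuation in \cite{HMQWZ}, which we do not use.

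\begin{proposition}\label{prop:filtration}
Let $\Psi\in\Aut(X,E)$ and $0\ne s\in S_{m,b}$. Then the lowest weight occurring in $\Psi^*s$ is $b$.
\end{proposition}

\begin{proof}
Let $\xi'=\Psi^*\xi$ and let $V'=\sum_\lambda V'_\lambda$ be the Fourier expansion \eqref{eq:fourier} of its $(1,0)$-part, indexed by weight.

\emph{Step 1: only weights $\lambda\ge0$ occur.} By Theorem~\ref{thm:calabi}(1), the only other possibility is a constant vector field $V'_{-1}$ on $\C^k$. Let $z$ be a linear coordinate on $\C^k$; it has weight $1$. For every holomorphic function $h$, the function $\xi h$ has only positive weights and so vanishes on $E$. Since $\Psi(E)=E$, it follows that
\[
 V'z=\Psi^*\bigl(\xi(z\circ\Psi^{-1})\bigr)
\]
vanishes on $E$. The functions $V'_\lambda z$ with $\lambda\ge0$ have positive weight and vanish there too. So the constant $V'_{-1}z$ is zero for each $z$, and $V'_{-1}=0$.

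\emph{Step 2: the spectrum of $V'_0$.} Fix $m$. Let $H$ be the Fr\'echet space of holomorphic sections of $-mK_X$, and let $F^a\subset H$ consist of the sections all of whose components have weight at least $a$. By (a), $F^a$ is closed and of finite codimension. By Step~1, the operator $D'=-\ii\cL_{\xi'}$ preserves every $F^a$. On the graded pieces $S_{m,a}$ it induces $D_0=-\ii\cL_{V'_0}$.

For $s'\in H$, the class of $\exp(t\xi')^*s'$ in $H/F^a$ solves a linear ordinary differential equation in $t$. So the flow of $\xi'$ preserves $F^a$, and so does its closure, the compact torus $\T'=\Psi^{-1}\T\Psi$. Thus $H/F^a$ is a finite dimensional representation of $\T'$, on which $D'$ is diagonalizable with real eigenvalues.

By averaging over $\T'$, the $b$-eigenspace of $D'$ in $H/F^a$ is the image of its $b$-eigenspace in $H$, which is $\Psi^*S_{m,b}$. This last space is finite dimensional and $\bigcap_aF^a=0$, so it injects into $H/F^a$ for large $a$. We conclude that $D_0$ is diagonalizable on each $S_{m,a}$ with real eigenvalues, and that
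\begin{equation}\label{eq:mult}
 \text{the eigenvalue $b$ of $D_0$ has multiplicity $\dim S_{m,b}$ on }\textstyle\bigoplus_aS_{m,a}.
\end{equation}

\emph{Step 3: $V'_0$ is the soliton field.} Let $\eta=V'_0+\overline{V'_0}$. It commutes with $\xi$. By Step~2, $S$ has finitely many generators which are simultaneous eigenvectors of the derivations $\cL_\xi$ and $\cL_\eta$, with imaginary eigenvalues. Hence $\xi$ and $\eta$ generate a compact torus $\widehat\T$ of automorphisms of $S$, and so of $X$. By \eqref{eq:mult} with $m=0$, the field $\eta$ is a Reeb field. By \eqref{eq:mult} for all $m$, we have $\W(\eta)=\W(\xi)$. Therefore $\eta=\xi$ by (b), and $D_0$ acts on $S_{m,a}$ as multiplication by $a$.

Finally, $D'\Psi^*s=b\,\Psi^*s$. So the lowest component of $\Psi^*s$ is an eigenvector of $D_0$ with eigenvalue $b$, and its weight is $b$.
\end{proof}

\subsection{The biholomorphism group}

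\begin{proof}[Proof of Theorem~\ref{thm:calabi}(2)]
By Lemma~\ref{lem:translate}, the map $(\tau,\Psi)\mapsto\tau\circ\Psi$ is a bijection $\C^k\times\Aut(X,E)\to\Aut(X)$. It is a homeomorphism, since $\tau$ is read off from the image of a single point of $E$.

Let $\Psi\in\Aut(X,E)$. For $s\in S_{m,b}$, let $\operatorname{gr}(\Psi)s$ be the component of weight $b$ of $\Psi^*s$. By Proposition~\ref{prop:filtration}, $\operatorname{gr}(\Psi)$ is multiplicative and is injective on each finite dimensional space $S_{m,b}$. It is therefore an automorphism of the bigraded algebra $S$, and defines an element $\Psi_\infty\in\Aut(X,\xi)$.

Put $\Psi_\sigma=\gamma_\sigma\Psi\gamma_{-\sigma}$. By \eqref{eq:weight} and Proposition~\ref{prop:filtration},
\[
 \Psi_\sigma^*s=\sum_{a\ge b}e^{-(a-b)\sigma/2}(\Psi^*s)_a\longrightarrow\operatorname{gr}(\Psi)s
 \qquad(\sigma\to\infty).
\]
By (a), the weights $a>b$ are bounded away from $b$. By Cauchy's estimates, the decay of the Fourier coefficients is uniform along a convergent sequence of maps $\Psi$. So the displayed convergence is uniform on compact subsets of $X$ and along such sequences. Apply this to finitely many homogeneous functions and sections that embed $X$. We find that $(\sigma,\Psi)\mapsto\Psi_\sigma$ is continuous on $[0,\infty]\times\Aut(X,E)$.

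For each $\sigma\in[0,\infty]$, the map $\Psi\mapsto\Psi_\sigma$ is a homomorphism which fixes $\Aut(X,\xi)$ pointwise. This gives the semidirect product and a deformation retraction of $\Aut(X,E)$ onto $\Aut(X,\xi)$. Since $(\Psi_\sigma)_\infty=\Psi_\infty$, the same homotopy contracts $N$.

It remains to compare $\Aut(X,\xi)$ with $K$. By \cite[Section~4.2]{EZ}, the identity component $\Aut_0(X,\xi)$ is a Lie group, and $K_0$ is a maximal compact subgroup of it. In particular $K\cap\Aut_0(X,\xi)=K_0$, and $K_0\subset\Aut_0(X,\xi)$ is a homotopy equivalence. By \cite[Theorem~6.2]{EZ}, two shrinkers with soliton field $\xi$ differ by an element of $\Aut_0(X,\xi)$. Applied to $\omega$ and $\Phi^*\omega$, for $\Phi\in\Aut(X,\xi)$, this shows that every component of $\Aut(X,\xi)$ meets $K$. Hence $K\subset\Aut(X,\xi)$ is a homotopy equivalence, and so is $K\subset\Aut(X)$.
\end{proof}

\begin{thebibliography}{HMQWZ}

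\bibitem[BK]{BK} V.~Balaji and J.~Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 183--211.

\bibitem[Be]{Be} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[CZ]{CZ} H.-D.~Cao and D.~Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. \textbf{85} (2010), 175--186.

\bibitem[Ch]{Ch} B.-L.~Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem[CD]{CD} R.~J.~Conlon and A.~Deruelle, \emph{Uniqueness of the soliton vector field of a shrinking gradient K\"ahler--Ricci soliton}, arXiv:2610.02164.

\bibitem[Es]{Es} C.~Esparza, \emph{Uniqueness of asymptotically conical shrinking gradient K\"ahler--Ricci solitons}, arXiv:2502.13521.

\bibitem[EZ]{EZ} C.~Esparza and J.~Zhang, \emph{A Matsushima theorem, uniqueness, and K-polystability for K\"ahler--Ricci shrinkers}, arXiv:2610.03592.

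\bibitem[FIK]{FIK} M.~Feldman, T.~Ilmanen and D.~Knopf, \emph{Rotationally symmetric shrinking and expanding gradient K\"ahler--Ricci solitons}, J. Differential Geom. \textbf{65} (2003), 169--209.

\bibitem[GGK]{GGK} D.~Greb, H.~Guenancia and S.~Kebekus, \emph{Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups}, Geom. Topol. \textbf{23} (2019), 2051--2124.

\bibitem[HL]{HL} M.~Hallam and A.~Lahdili, \emph{The weighted Hermite--Einstein equation}, preprint, 2024.

\bibitem[HMQWZ]{HMQWZ} J.~Han, M.~Miao, L.~Qi, L.~Wang and T.~Zhang, \emph{Stable degenerations of log Fano fibration germs}, arXiv:2603.09269.

\bibitem[Ho]{Ho} A.~H\"oring, \emph{Uniruled varieties with split tangent bundle}, Math. Z. \textbf{256} (2007), 465--479.

\bibitem[HM]{HM} J.-M.~Hwang and N.~Mok, \emph{Uniruled projective manifolds with irreducible reductive $G$-structures}, J. Reine Angew. Math. \textbf{490} (1997), 55--64.

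\bibitem[Ko]{Ko} S.~Kobayashi, \emph{First Chern class and holomorphic tensor fields}, Nagoya Math. J. \textbf{77} (1980), 5--11.

\bibitem[KO]{KO} S.~Kobayashi and T.~Ochiai, \emph{Holomorphic structures modeled after compact Hermitian symmetric spaces}, in: Manifolds and Lie groups, Progr. Math. \textbf{14}, Birkh\"auser, 1981.

\bibitem[LZ]{LZ} Y.~Li and J.~Zhang, \emph{Gromov--Hausdorff limits of noncollapsed K\"ahler--Ricci flows and the geometry of Ricci shrinkers}, arXiv:2607.25644.

\bibitem[OA]{OA} OpenAI, \emph{Integrability of split tangent bundles on rationally connected manifolds}, preprint, 2026, github.com/openai/math.

\bibitem[Ri]{Ri} R.~W.~Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. \textbf{9} (1977), 38--41.

\bibitem[SZ]{SZ} S.~Sun and J.~Zhang, \emph{K\"ahler--Ricci shrinkers and Fano fibrations}, arXiv:2410.09661.

\bibitem[TZ1]{TZ} G.~Tian and X.~Zhu, \emph{Uniqueness of K\"ahler--Ricci solitons}, Acta Math. \textbf{184} (2000), 271--305.

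\bibitem[TZ2]{TZ2} G.~Tian and X.~Zhu, \emph{A new holomorphic invariant and uniqueness of K\"ahler--Ricci solitons}, Comment. Math. Helv. \textbf{77} (2002), 297--325.

\bibitem[XZ]{XZ} T.~Xu and Z.~Zhang, \emph{On the structure of K\"ahler--Ricci shrinkers}, arXiv:2610.28238.

\bibitem[Ya]{Ya} S.-T.~Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. \textbf{25} (1976), 659--670.

\bibitem[Zh]{Zh} J.~Zhang, \emph{Some uniform estimates for K\"ahler--Ricci shrinkers}, arXiv:2608.30779.

\bibitem[ZZ]{ZZ} Z.-H.~Zhang, \emph{On the completeness of gradient Ricci solitons}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2755--2759.

\end{thebibliography}

\end{document}
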